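\documentclass{article}

\usepackage{amsmath,amssymb,amsthm,tikz-cd}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\newtheorem*{theoremD}{Theorem D}

\newcommand{\CF}{{\mathcal F}}
\newcommand{\CG}{{\mathcal G}}
\newcommand{\SL}{{\mathsf L}}
\newcommand{\fU}{{\mathfrak U}}
\newcommand{\Cech}{\check{\mathsf C}}
\newcommand{\chB}{\check{B}}
\newcommand{\chbfB}{\check{\mathbf{B}}}
\newcommand{\bW}{\bar{W}}
\newcommand{\SSet}{\mathbf{SSet_*}}
\newcommand{\Grp}{\mathbf{Grp}}
\newcommand{\cat}{\mathrm{cat}}
\newcommand{\bfm}{\mathbf{m}}
\newcommand{\bfx}{\mathbf{x}}
\newcommand{\gen}[2]{\langle #1,#2\rangle}
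\DeclareMathOperator{\Ho}{Ho}
\DeclareMathOperator{\Pro}{Pro}
\DeclareMathOperator{\Diag}{diag}
\DeclareMathOperator{\hofib}{hofib}

\title{The \v{C}ech-Loday construction via relative chains:\\
a short proof of the Kapustin-Xu theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Kapustin and Xu associate a classifying space with a crossed precosheaf and a finite family of regions. They prove that it is a truncated homotopy type depending functorially on the family, that adjoining a region produces a fibration, that finite covers give a pro-object, and that the resulting anomaly obstructs gauging. We give a short proof of these statements, in full generality and for the same spaces and maps. We write the loop group of the space as a nonabelian group of relative chains on a Boolean lattice. Such groups have excision, exactness and homotopy properties, each proved directly from a presentation, and the theorem follows from these three. The argument also lifts the pro-object from the homotopy category to simplicial groups.
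\end{abstract}

\tableofcontents

\section{Introduction}

We begin with the problem and the theorem that addresses it, and then describe the idea of our proof. Neither part requires any physics.

Suppose that each region $U$ of a space $X$ has a group $\CF(U)$ of localized symmetries, and that the commutator of symmetries localized on two regions comes with a lift to the group of their intersection. Kapustin and Xu \cite{KX} axiomatize this structure as a \emph{crossed precosheaf}. They ask when an action $\rho\colon G\to\CF(X)$ can be \emph{gauged}, that is, extended to a precosheaf of position-dependent transformations in which everything supported on a union factors over the pieces. To obtain obstructions they construct a nonabelian \v{C}ech theory. A finite family $\xi$ of regions determines a crossed cube, and hence a classifying space $\chB_\CF(\xi)$. Their main theorem says that these spaces have the formal properties of \v{C}ech complexes, and that if $\rho$ can be gauged, the induced map $BG\to\chB_\CF(\xi)$ is null-homotopic for every cover $\xi$.

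For abelian groups there is a quick route to such formal properties. Up to a shift, the augmented \v{C}ech complex of $(U_i)_{i\in I}$ computes the homology of the poset of all subsets $A\subseteq I$ relative to the nonempty ones. The coefficient group at $A$ is $\CF(U_A)$, where $U_A$ is the intersection of the $U_i$ with $i\in A$. A relative $m$-chain is a sum of symbols
$$
\gen{a}{A_0\supseteq\dots\supseteq A_m},\qquad a\in\CF(U_{A_0}),
$$
and a symbol is zero if $A_m\neq\varnothing$. One then appeals to the excision, exactness and homotopy properties of relative chains.

The same symbols work for a crossed precosheaf. Instead of requiring them to commute, we declare the commutator of two symbols to be a symbol over the termwise union of the two sequences of sets. The three properties survive, because the maps used to prove them preserve unions. The classifying complex of the resulting simplicial group is isomorphic to $\chB_\CF(\xi)$.

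\section{Summary of main results}\label{sec:summary}

By the main theorem of \cite{KX} we mean its general theory, stated there as Theorems A--D. We keep that lettering and indicate where each part is proved below. Theorems E--H of \cite{KX} are examples and computations for quantum spin systems, and we do not reprove them.

Let $\SL$ be a poset with binary meets and $\CF$ a crossed precosheaf on $\SL$ (Definition~\ref{def:precosheaf}). A \emph{configuration} $\xi=((U_i)_{i\in I}\,|\,W)$ is a finite, possibly empty, family of elements $U_i\leq W$ of $\SL$. Its \emph{arity} is $|I|$, and we put $U_A=W\wedge\bigwedge_{i\in A}U_i$ for $A\subseteq I$. A morphism $((V_j)_{j\in J}\,|\,W')\to\xi$ exists only when $W'\leq W$, and is then a function $r\colon J\to I$ with $V_j\leq U_{r(j)}$ for all $j$. This defines a category $\Cech(\SL)$.

\medskip\noindent
\textbf{The classifying complex.}
The pointed simplicial set $\chB_\CF(\xi)$ is recalled in Definition~\ref{def:complex}. In arity zero it is $B\CF(W)$.

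\begin{theoremA}[Theorem~\ref{thm:functor}, Corollary~\ref{cor:truncated}]
The complexes $\chB_\CF(\xi)$ form a functor $\Cech(\SL)\to\SSet$, and hence a functor to $\Ho(\SSet)$, naturally in $\CF$. If $\xi$ has arity $n$, then $\chB_\CF(\xi)$ is connected and $\pi_k\chB_\CF(\xi)=0$ for $k>n+1$.
\end{theoremA}

We write $\kappa_\CF(\xi)\colon B\CF(W)\to\chB_\CF(\xi)$ for the map induced by $(\,|\,W)\to\xi$.

\medskip\noindent
\textbf{Adjoining a region.}
For $V\leq W$ put $\xi|_V=((U_i\wedge V)_{i\in I}\,|\,V)$, and let $\xi^+$ be $\xi$ with one more entry $U_v=V$. The identity of $I$ and the inclusion $I\subset I\sqcup\{v\}$ are morphisms $\xi|_V\to\xi\to\xi^+$.

\begin{theoremB}[Theorem~\ref{thm:fibration}]
The induced maps $\chB_\CF(\xi|_V)\to\chB_\CF(\xi)\to\chB_\CF(\xi^+)$ form a homotopy fibration sequence. The sequence is natural in $\CF$, and natural for morphisms of $\xi^+$ which send the new index to the new index and old indices to old indices.
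\end{theoremB}

\medskip\noindent
\textbf{Covers.}
If $\SL$ is a distributive lattice, a \emph{finite cover} of $X\in\SL$ is a finite nonempty family $\fU$ with join $X$. A cover $\fU'$ \emph{refines} $\fU$ if there is a morphism $(\fU'|X)\to(\fU|X)$.

\begin{theoremC}[Theorem~\ref{thm:functor}, Corollary~\ref{cor:pro}]
Parallel morphisms of $\Cech(\SL)$ induce the same morphism in $\Ho(\SSet)$. If $\SL$ is a distributive lattice and $X\in\SL$, the complexes $\chB_\CF(\fU|X)$, indexed by the refinement preorder of finite covers, form an object $\chbfB_\CF(X)$ of $\Pro(\Ho(\SSet))$, and the maps $\kappa_\CF(\fU|X)$ form a morphism $\kappa_\CF\colon B\CF(X)\to\chbfB_\CF(X)$. Both are natural in $\CF$.
\end{theoremC}

\medskip\noindent
\textbf{Gauging.}
Let $X$ be the top element of a distributive lattice $\SL$. The \emph{anomaly} of a homomorphism $\rho\colon G\to\CF(X)$ is $\kappa_\CF\circ B\rho$. Gaugings are recalled in Definition~\ref{def:gauging}.

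\begin{theoremD}[Theorem~\ref{thm:gauging}]
If $\rho$ has a gauging, its anomaly is null-homotopic at every finite cover of $X$.
\end{theoremD}

\subsection*{Relation to prior work}

The statements above, and the notions occurring in them, are due to Kapustin and Xu \cite{KX}, who developed a proposal of Kapustin and Spodyneiko \cite{KS}. Their proof uses a separate argument for each of the three structural results. Functoriality rests on reindexed crossed cubes and on a normal form for the multinerve, with formulas for its simplicial operators \cite[\S\S6.3, 8.1, 8.2, Appendices A and C]{KX}. The fibration is obtained from internal categories in simplicial groups, their path categories and their natural transformations \cite[\S7, Appendix D]{KX}. Independence of the refinement function is then deduced from the fibration, by means of an auxiliary cover by pairwise meets \cite[\S\S8.3, 8.4]{KX}.

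Here all three come from Lemmas~\ref{lem:excision}--\ref{lem:homotopy}. Reindexing is the map $A\mapsto r(A)$, the fibration is the exact sequence of a triple, and independence of the refinement function is a special case of the homotopy lemma. We do borrow ideas from \cite{KX}, although we use none of its results. Our presentation is their presentation by ``orthant steps'' in different coordinates (Remark~\ref{rem:same}); we take it as the definition, and recognize the multinerve afterwards by the Segal condition. The middle group of our exact sequence plays the role of their path category. The short inductions by which truncation and Theorem~D follow from Theorem~B are theirs.

The algebraic foundation, here as in \cite{KX}, is the work of Loday \cite{Loday} and of Ellis and Steiner \cite{ES}. Truncation goes back to \cite{Loday}; algebraic treatments at fixed arity are given in \cite{Porter,BCD,DIP}. Groups of chains with coefficients in a diagram are the simplicial replacements of Bousfield and Kan \cite[XII.5]{BK}. Husainov \cite{Husainov} studies the version built from free products, which has no commutator relations. Our homotopy lemma adapts the contiguity argument of classical \v{C}ech theory \cite[Ch.~IX]{EilenbergSteenrod} and the homotopy between comparable maps of posets \cite[\S1]{Quillen}. Obtaining a fibration from a pair by forming groups of labeled points is an idea of Dold and Thom \cite{DoldThom}.

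\subsection*{Reading guide}

Section~\ref{sec:background} contains the definitions and the classical facts we quote. The core of the proof is Section~\ref{sec:chains}. Theorems A--C are deduced in Section~\ref{sec:functor} and Theorem~D in Section~\ref{sec:gauging}. Two routine verifications are placed in Appendix~\ref{app:routine}.

\section{Crossed cubes and crossed precosheaves}\label{sec:background}

\subsection{Definitions}

Our convention for commutators is $[a,b]=aba^{-1}b^{-1}$.

\begin{definition}[Crossed cube \cite{ES}]
A \emph{crossed $I$-cube} $M$ has groups $M_A$ for $A\subseteq I$, commuting homomorphisms $\mu_i\colon M_A\to M_{A\setminus\{i\}}$ which are identities for $i\notin A$, and functions $h=h_{A,B}\colon M_A\times M_B\to M_{A\cup B}$. For $a,a'\in M_A$, $b,b'\in M_B$ and $c\in M_C$, with ${}^ab=h(a,b)b$ when $A\subseteq B$, one requires
\begin{equation}\label{eq:axioms}
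\mu_ih(a,b)=h(\mu_ia,\mu_ib),\qquad h(a,a')=[a,a'],
\end{equation}
and also
\begin{gather*}
h(a,b)=h(\mu_ia,b)=h(a,\mu_ib)\ \text{ if } i\in A\cap B,\qquad h(a,b)=h(b,a)^{-1},\qquad h(1,b)=h(a,1)=1,\\
h(aa',b)={}^ah(a',b)\,h(a,b),\qquad h(a,bb')=h(a,b)\,{}^bh(a,b'),\\
{}^ah(h(a^{-1},b),c)\;{}^ch(h(c^{-1},a),b)\;{}^bh(h(b^{-1},c),a)=1,\qquad
{}^ah(b,c)=h({}^ab,{}^ac)\ \text{ if } A\subseteq B\cap C.
\end{gather*}
\end{definition}

Of the displayed identities, only \eqref{eq:axioms} will be used directly. The others enter through fact (F1) below.

\begin{definition}[Crossed precosheaf \cite{KX}]\label{def:precosheaf}
A \emph{crossed precosheaf} is a functor $\CF\colon\SL\to\Grp$, whose maps are called corestrictions, with pairings $h^\xi_{A,B}$ for each configuration $\xi$. These must make the groups $\CF(U_A)$ and their corestrictions into a crossed cube $M^\xi$, and satisfy two conditions.
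\begin{enumerate}
\item[(i)] If $\xi\to\xi'$ is a morphism with $r=\mathrm{id}$, the corestrictions $M^\xi_A\to M^{\xi'}_A$ preserve the pairings.
\item[(ii)] For any $r\colon J\to I$, the configuration $r^*\xi=((U_{r(j)})_{j\in J}\,|\,W)$ has $h^{r^*\xi}_{A,B}=h^\xi_{r(A),r(B)}$.
\end{enumerate}
A \emph{morphism} of crossed precosheaves is a natural transformation preserving all pairings.
\end{definition}

\begin{lemma}\label{lem:pairings}
The pairing $h^\xi_{A,B}$ depends only on the regions $U_A$ and $U_B$. The resulting functions $h\colon\CF(U)\times\CF(V)\to\CF(U\wedge V)$, defined whenever $U$ and $V$ have a common upper bound, commute with corestrictions.
\end{lemma}

This is checked in Appendix~\ref{app:routine}. From now on we omit corestrictions from the notation.

\subsection{The classifying complex}

A $\cat^I$-group is an $I$-fold category in groups, recorded as its group $G$ of top-dimensional cells with source and target endomorphisms $s_i,t_i$ for $i\in I$ \cite{Loday}. Taking the nerve in each direction gives an $I$-fold simplicial group $N^IG$, the multinerve. Besides elementary simplicial homotopy theory \cite{GJ}, we quote three facts.

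\begin{enumerate}
\item[(F1)] \cite{ES}. For a crossed $I$-cube $M$, let $\Gamma(M)$ be the free product of the $M_A$ modulo the relations $[a,b]=h(a,b)$. The canonical maps $\iota_A\colon M_A\to\Gamma(M)$ are injective. The group $\Gamma(M)$ is a $\cat^I$-group, in which $t_i\iota_A=\iota_{A\setminus\{i\}}\mu_i$, while $s_i$ kills $\iota_A(M_A)$ if $i\in A$ and fixes it pointwise otherwise.

\item[(F2)] The usual characterization of nerves (see \cite{Segal}), applied in each direction. Let $E$ be an $I$-fold simplicial group whose Segal maps $E_m\to E_1\times_{E_0}\dots\times_{E_0}E_1$ are bijective in each direction, for all values of the other indices. Then $E\cong N^IE_{(1,\dots,1)}$ naturally, where $s_i$ and $t_i$ are the operators in direction $i$ of the constant maps $[1]\to[1]$ with values $0$ and $1$.

\item[(F3)] \cite[Ch.~V]{GJ}; see also \cite[Theorem~1.1]{Franz}. For a simplicial group $H$, the classifying complex $\bW H$ is a reduced Kan complex, and $\pi_{k+1}\bW H\cong\pi_kH$ naturally. If $1\to H'\to H\to H''\to1$ is exact, then $\bW H\to\bW H''$ is a Kan fibration with fiber $\bW H'$. Moreover, $\bW H$ is naturally weakly equivalent to $\Diag BH$, whose set of $m$-simplices is $(H_m)^m$ \cite{CR}.
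\end{enumerate}

\begin{definition}[\v{C}ech-Loday complex \cite{KX}]\label{def:complex}
$\chB_\CF(\xi)=\bW\Diag N^I\Gamma(M^\xi)$.
\end{definition}

\section{Relative chains}\label{sec:chains}

\subsection{The group of a labeled pair}

Joins in a semilattice always mean binary joins. A subset $Z$ is an \emph{upper set} if $x\geq z\in Z$ implies $x\in Z$.

\begin{definition}[Labeled pairs]
A \emph{labeled pair} $(T,Z)$ over a configuration $\xi$ consists of a finite join-semilattice $T$, an upper set $Z\subseteq T$, and a join-preserving labeling $\ell\colon T\to2^I$. The \emph{region} of $x\in T$ is $U(x)=U_{\ell(x)}$, so that $U(x\vee y)=U(x)\wedge U(y)$.

An \emph{admissible map} $f\colon(T',Z')\to(T,Z)$ between labeled pairs, possibly over different configurations, is a join-preserving function with $f(Z')\subseteq Z$ and $U(x)\leq U(fx)$ for all $x\in T'$.
\end{definition}

Let $\CF[T,Z]$ be the group with generators $\gen{a}{x}$, for $x\in T$ and $a\in\CF(U(x))$, and relations
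\begin{equation}\label{eq:relations}
\gen{a}{x}\gen{b}{x}=\gen{ab}{x},\qquad
[\gen{a}{x},\gen{b}{y}]=\gen{h(a,b)}{x\vee y},\qquad
\gen{a}{z}=1\quad(z\in Z).
\end{equation}
By Lemma~\ref{lem:pairings}, an admissible map $f$ induces a homomorphism $\gen{a}{x}\mapsto\gen{a}{fx}$. This makes $\CF[T,Z]$ a functor of the labeled pair, naturally in $\CF$.

\begin{lemma}[Excision]\label{lem:excision}
An admissible map $f\colon(T',Z')\to(T,Z)$ which restricts to a region-preserving bijection $T'\setminus Z'\to T\setminus Z$ induces an isomorphism.
\end{lemma}

\begin{proof}
Replace the generators over $Z$ and $Z'$ by $1$. Since these are upper sets, the relations \eqref{eq:relations} in which $x$ or $y$ belongs to one of them become trivial. The map $f$ matches the remaining generators and relations bijectively, because $fx\vee fy=f(x\vee y)$ lies in $Z$ exactly when $x\vee y$ lies in $Z'$.
\end{proof}

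\begin{lemma}[Exactness]\label{lem:exact}
For upper sets $Z\subseteq Y\subseteq T$, the following sequence is exact:
$$
1\longrightarrow\CF[Y,Z]\longrightarrow\CF[T,Z]\longrightarrow\CF[T,Y]\longrightarrow1.
$$
\end{lemma}

\begin{proof}
Conjugating $\gen{b}{y}$ by $\gen{a}{x}$ gives $\gen{h(a,b)}{x\vee y}\gen{b}{y}$. Hence the generators over any upper set generate a normal subgroup. This proves everything except injectivity.

List $Y\setminus Z$ as $y_1,\dots,y_N$ so that $y_p\leq y_q$ implies $p\leq q$. Let $K_p$ be the subgroup of $\CF[Y,Z]$ generated by the generators over $y_p,\dots,y_N$. It is normal, $K_1$ is the whole group, and $K_{N+1}=1$. An element $g\neq1$ lies in $K_p\setminus K_{p+1}$ for some $p$, so $g=\gen{a}{y_p}\,g'$ with $a\neq1$ and $g'\in K_{p+1}$. Define
$$
e\colon\CF[T,Z]\longrightarrow\Gamma(M^\xi),\qquad
e\gen{b}{x}=
\begin{cases}
\iota_{\ell(x)}(b),&x\leq y_p,\\
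1,&\text{otherwise}.
\end{cases}
$$
This respects \eqref{eq:relations}, since $x\vee y\leq y_p$ if and only if both $x,y\leq y_p$, and no element of $Z$ is below $y_p$. It kills the image of $K_{p+1}$, so it sends the image of $g$ to $\iota_{\ell(y_p)}(a)$, which is not $1$ by (F1).
\end{proof}

\subsection{The simplicial group of chains}

For a labeled pair $(T,Z)$, let $T_m$ be the set of chains $\bfx=(x_0\geq\dots\geq x_m)$ in $T$, with termwise join and label $\ell(x_0)$. The chains lying in $Z$, equivalently those with $x_m\in Z$, form an upper set $Z_m$. For a monotone map $\alpha\colon[m']\to[m]$, the map $\bfx\mapsto\bfx\circ\alpha$ is admissible, since $U(x_0)\leq U(x_{\alpha(0)})$.

\begin{definition}[Relative chains]
$D(T,Z)$ is the simplicial group $[m]\mapsto\CF[T_m,Z_m]$. Admissible maps act on it termwise. For a configuration $\xi$ we put $D(\xi)=D(2^I,\,2^I\setminus\{\varnothing\})$, with the identity labeling.
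\end{definition}

\begin{lemma}[Homotopy]\label{lem:homotopy}
Any two admissible maps $f,g\colon(T',Z')\to(T,Z)$ induce pointed homotopic maps $\bW D(T',Z')\to\bW D(T,Z)$.
\end{lemma}

\begin{proof}
The map $f\vee g$ is admissible, since $U(x)\leq U(fx)\wedge U(gx)$. Comparing both maps with it, we may assume $f\geq g$. For a monotone map $\theta\colon[m]\to[1]$ and $\bfx\in T'_m$, put
$$
H_\theta(\bfx)_k=
\begin{cases}
f(x_k),&\theta(k)=0,\\
g(x_k),&\theta(k)=1.
\end{cases}
$$
This is a chain because $f\geq g$. The map $H_\theta$ is admissible because $f$ and $g$ are, so it induces a homomorphism $D(T',Z')_m\to D(T,Z)_m$. Also $H_\theta(\bfx)\circ\alpha=H_{\theta\alpha}(\bfx\circ\alpha)$. Therefore $(u_1,\dots,u_m;\theta)\mapsto(H_\theta u_1,\dots,H_\theta u_m)$ is a pointed homotopy between the maps that $f$ and $g$ induce on $\Diag BD$. By (F3), the maps on $\bW D$ agree in $\Ho(\SSet)$, and their target is a Kan complex.
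\end{proof}

\subsection{Comparison with the multinerve}

\begin{proposition}\label{prop:comparison}
There is an isomorphism $D(\xi)\cong\Diag N^I\Gamma(M^\xi)$, natural in $\CF$. Thus $\chB_\CF(\xi)\cong\bW D(\xi)$.
\end{proposition}

\begin{proof}
For a multidegree $\bfm=(m_i)_{i\in I}$, let $S_\bfm$ be the set of tuples $\sigma=(\sigma_i)$, where $\sigma_i$ is a possibly empty initial segment of $[m_i]$. Joins are componentwise unions, and $\ell(\sigma)=\{i:\sigma_i\neq\varnothing\}$. Let $R_\bfm$ be the upper set where $\sigma_i=[m_i]$ for some $i$. Taking preimages of segments under monotone maps is admissible, so $E_\bfm=\CF[S_\bfm,R_\bfm]$ is an $I$-fold simplicial group. Its diagonal is $D(\xi)$: the tuple $\sigma$ corresponds to the chain $A_k=\{i:k\in\sigma_i\}$.

In multidegree $(1,\dots,1)$, the tuples outside $R_\bfm$ have all $\sigma_i\in\{\varnothing,\{0\}\}$. They correspond to subsets of $I$, and \eqref{eq:relations} becomes the presentation of $\Gamma(M^\xi)$. The preimages of $\{0\}$ under the constant maps with values $0$ and $1$ are $[1]$ and $\varnothing$, so these maps induce the operators $s_i$ and $t_i$ of (F1).

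By (F2), it remains to check the Segal condition. Fix a direction $i$ and the other indices, and display only $m=m_i$. For $m\geq1$ let $Y_m=R_m\cup\{\sigma:m-1\in\sigma_i\}$. The last face $d_m$ replaces $\sigma_i$ by $\sigma_i\cap[m-1]$, and by excision it identifies $\CF[S_m,Y_m]$ with $E_{m-1}$. Exactness therefore gives the rows of the commutative diagram
$$
\begin{tikzcd}
1\arrow[r]&{\CF[Y_m,R_m]}\arrow[r]\arrow[d]&E_m\arrow[r,"d_m"]\arrow[d]&E_{m-1}\arrow[r]\arrow[d]&1\\
1\arrow[r]&{\CF[Y_1,R_1]}\arrow[r]&E_1\arrow[r,"d_1"]&E_0\arrow[r]&1,
\end{tikzcd}
$$
in which the middle and right vertical maps restrict to the last edge and the last vertex. On $Y_m\setminus R_m$ the left vertical map changes $\sigma_i=[m-1]$ into $\sigma_i=[0]$ and leaves the other components alone, so it is an isomorphism by excision. Hence $E_m\cong E_{m-1}\times_{E_0}E_1$, and the Segal condition follows by induction on $m$.
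\end{proof}

From now on we identify $\chB_\CF(\xi)$ with $\bW D(\xi)$.

\section{The \v{C}ech-Loday functor and its fibration}\label{sec:functor}

\subsection{Functoriality and the pro-type}

\begin{theorem}\label{thm:functor}
$\chB_\CF$ is a functor $\Cech(\SL)\to\SSet$, natural in $\CF$. It sends parallel morphisms to pointed homotopic maps.
\end{theorem}

\begin{proof}
For a morphism $r\colon((V_j)_{j\in J}\,|\,W')\to\xi$, the map $A\mapsto r(A)$ preserves unions and nonemptiness, and $V_A\leq U_{r(A)}$. It is therefore admissible. Taking images respects identities and composition, which gives the functor. The second assertion is a case of Lemma~\ref{lem:homotopy}.
\end{proof}

\begin{remark}\label{rem:same}
These are the maps of \cite{KX}. Given a chain $A_0\supseteq\dots\supseteq A_m=\varnothing$, let $k_i$ count its terms containing $i$. The generator over this chain with coefficient $a$ is the image of $\iota_{A_0}(a)$ under the operators of the maps $[m]\to[1]$ with $k_i$ zeros. This is the orthant step $u_{\mathbf k}(a)$ of \cite[\S6.3]{KX}. Applying $r$ to a chain replaces $(k_j)$ by $(\max_{r(j)=i}k_j)_i$, with $\max\varnothing=0$, which is the reindexing rule of \cite[\S8.2]{KX}.
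\end{remark}

\begin{corollary}\label{cor:pro}
If $\SL$ is a distributive lattice and $X\in\SL$, the complexes $\chB_\CF(\fU|X)$ of finite covers form a pro-object $\chbfB_\CF(X)$ of $\Ho(\SSet)$ under $B\CF(X)$, naturally in $\CF$.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:functor}, the functor to $\Ho(\SSet)$ descends to the refinement preorder, and the maps $\kappa_\CF(\fU|X)$ are compatible with it and natural in $\CF$. The preorder is cofiltered: $(X)$ is a cover, and by distributivity $(U_i\wedge V_j)_{i,j}$ is a cover refining the covers $(U_i)$ and $(V_j)$.
\end{proof}

\begin{remark}[A strict pro-object]
The pro-object lifts to simplicial groups. Let $\widetilde D(\fU)$ be the filtered colimit of $D(F|X)$ over the finite subsets $F$ of $\{V\in\SL:V\leq U_i\text{ for some }i\}$, each indexed by itself. Refinement shrinks this set, so $\widetilde D$ is a functor on the refinement preorder. Once $F$ contains all the $U_i$, there are morphisms in both directions between $(\fU|X)$ and $(F|X)$, and by Theorem~\ref{thm:functor} they induce inverse homotopy equivalences. Thus the maps $D(\fU|X)\to\widetilde D(\fU)$ are weak equivalences. By the same theorem, they commute with refinement up to homotopy after applying $\bW$.
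\end{remark}

\subsection{The one-coordinate fibration}

As in \cite{KX}, pointed maps $F\xrightarrow{j}E\xrightarrow{p}B$ of Kan complexes form a \emph{homotopy fibration sequence} if $j$ lifts to a pointed weak equivalence $F\to\hofib(p)$. This notion is homotopy invariant in the following sense; the proof is in Appendix~\ref{app:routine}.

\begin{lemma}\label{lem:transfer}
Suppose $p=qw$, where $q$ is a pointed Kan fibration and $w$ is a pointed homotopy equivalence. If $wj$ is pointed homotopic to an isomorphism $k$ of $F$ onto the fiber of $q$, then $j$ and $p$ form a homotopy fibration sequence.
\end{lemma}

\begin{theorem}\label{thm:fibration}
$\chB_\CF(\xi|_V)\xrightarrow{j}\chB_\CF(\xi)\xrightarrow{p}\chB_\CF(\xi^+)$ is a homotopy fibration sequence, natural as stated in Theorem~B.
\end{theorem}

\begin{proof}
Over $\xi^+$, consider the triple
$$
T=2^{I\sqcup\{v\}},\qquad Y=\{A:A\neq\varnothing\},\qquad Z=\{A:A\cap I\neq\varnothing\}.
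$$
Then $D(T,Y)=D(\xi^+)$. The chains in $Y_m\setminus Z_m$ are those ending in $\{v\}$. By excision in each degree, $A\mapsto A\cup\{v\}$ therefore induces an isomorphism $D(\xi|_V)\cong D(Y,Z)$. Exactness in each degree and (F3) now show that
$$
\chB_\CF(\xi|_V)\xrightarrow{\ k\ }\bW D(T,Z)\xrightarrow{\ q\ }\chB_\CF(\xi^+)
$$
is a Kan fibration with its fiber.

The maps $A\mapsto A$ and $A\mapsto A\setminus\{v\}$ are admissible, in opposite directions, between the pair defining $D(\xi)$ and $(T,Z)$. By Lemma~\ref{lem:homotopy}, the first induces a pointed homotopy equivalence $w\colon\chB_\CF(\xi)\to\bW D(T,Z)$, and by the same lemma $wj\simeq k$. Since $qw=p$, Lemma~\ref{lem:transfer} applies.

A morphism of $\xi^+$ of the kind specified in Theorem~B restricts to morphisms of $\xi$ and of $\xi|_V$, which form a commutative ladder in $\Cech(\SL)$. Both naturality statements thus follow from Theorem~\ref{thm:functor}.
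\end{proof}

\begin{corollary}\label{cor:truncated}
If $\xi$ has arity $n$, then $\chB_\CF(\xi)$ is connected and $\pi_k\chB_\CF(\xi)=0$ for $k>n+1$.
\end{corollary}

\begin{proof}
The complex is reduced, and in arity zero it is $B\CF(W)$. A configuration of arity $n+1$ has the form $\xi^+$, with $\xi$ and $\xi|_V$ of arity $n$. In the exact sequence $\pi_k\chB_\CF(\xi)\to\pi_k\chB_\CF(\xi^+)\to\pi_{k-1}\chB_\CF(\xi|_V)$, both outer groups vanish for $k>n+2$ by induction.
\end{proof}

\section{Anomalies and gauging}\label{sec:gauging}

In this section $\SL$ is a distributive lattice with top element $X$.

\begin{definition}[Gauging \cite{KX}]\label{def:gauging}
A \emph{gauge precosheaf} is a crossed precosheaf $\CG$ of subgroups of $\CG(X)$, with the commutators as pairings, such that $\CG(U\wedge V)=\CG(U)\cap\CG(V)$ and $\CG(U\vee V)=\CG(U)\CG(V)$ for all $U,V$. A \emph{gauging} of $\rho\colon G\to\CF(X)$ consists of a gauge precosheaf $\CG$, an embedding $\iota\colon G\to\CG(X)$, and a morphism of crossed precosheaves $\varrho\colon\CG\to\CF$ with $\varrho(X)\circ\iota=\rho$.
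\end{definition}

Each $\CG(U)$ is normal in $\CG(X)$, since $[\CG(X),\CG(U)]\subseteq\CG(U)$. For a configuration $\xi$, let $K(\xi)$ be the product of the subgroups $\CG(U_i)$. It is trivial in arity zero and equals $\CG(\bigvee_iU_i)$ otherwise.

\begin{proposition}\label{prop:contractible}
For a gauge precosheaf, $\pi_1\chB_\CG(\xi)\cong\CG(W)/K(\xi)$ naturally in $\xi$, and the higher homotopy groups vanish. In particular, $\chB_\CG(\fU|X)$ is contractible for every finite cover $\fU$.
\end{proposition}

\begin{proof}
We have $D(\xi)_0=\CG(W)$, and $D(\xi)_1$ is generated by the elements $\gen{a}{A\supseteq\varnothing}$. The two faces of such an element are $a$ and $1$ if $A\neq\varnothing$, and are equal if $A=\varnothing$. Hence $\pi_1\chB_\CG(\xi)\cong\pi_0D(\xi)=\CG(W)/K(\xi)$.

The higher groups vanish in arity zero. Suppose they vanish for $\xi$ and $\xi|_V$. By Theorem~\ref{thm:fibration}, they vanish for $\xi^+$ provided that $\CG(V)/K(\xi|_V)\to\CG(W)/K(\xi)$ is injective. This is clear if $\xi$ has arity zero. Otherwise it follows from
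$$
\CG(V)\cap K(\xi)=\CG\Bigl(V\wedge\bigvee_iU_i\Bigr)=\CG\Bigl(\bigvee_i(U_i\wedge V)\Bigr)=K(\xi|_V).
$$
Finally, $K(\fU|X)=\CG(X)$ for a cover $\fU$.
\end{proof}

\begin{theorem}\label{thm:gauging}
If $\rho$ has a gauging, then $\kappa_\CF(\fU|X)\circ B\rho$ is null-homotopic for every finite cover $\fU$.
\end{theorem}

\begin{proof}
Naturality in the precosheaf gives
$$
\kappa_\CF(\fU|X)\circ B\rho=\chB_\varrho(\fU|X)\circ\kappa_\CG(\fU|X)\circ B\iota.
$$
The right side factors through $\chB_\CG(\fU|X)$, which is contractible by Proposition~\ref{prop:contractible}.
\end{proof}

\appendix

\section{Two routine verifications}\label{app:routine}

\begin{proof}[Proof of Lemma~\ref{lem:pairings}]
Given $\xi$, $A$ and $B$, form a configuration $\zeta$ by adjoining to $\xi$ two entries $U_p=U_A$ and $U_q=U_B$. By condition (ii) of Definition~\ref{def:precosheaf},
$$
h^\xi_{A,B}=h^\zeta_{A,B},\qquad h^{(U_A,U_B|W)}_{\{1\},\{2\}}=h^\zeta_{\{p\},\{q\}}.
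$$
Both $(A,B)$ and $(\{p\},\{q\})$ arise from $(A\cup\{p\},B\cup\{q\})$ by deleting indices, one at a time, from both sets. These deletions do not change the two regions, so every $\mu_i$ involved is an identity map. By the first identity in \eqref{eq:axioms}, the pairing does not change either. Thus $h^\xi_{A,B}=h^{(U_A,U_B|W)}_{\{1\},\{2\}}$.

Now let $(U,V|W)$ and $(U',V'|W')$ be configurations with $U\leq U'$ and $V\leq V'$. Both receive a morphism with $r=\mathrm{id}$ from $(U,V|W\wedge W')$. By condition (i), corestriction carries the pairing $h_{\{1\},\{2\}}$ of the first to that of the second. The case $U=U'$, $V=V'$ gives independence of $W$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:transfer}]
Let $C$ be the source of $q$. Since $q$ is a Kan fibration, $k$ lifts, using constant paths, to a weak equivalence $F\to\hofib(q)$. The complex $\hofib(p)$ is the pullback of the Kan fibration $\hofib(q)\to C$ along $w$. Hence $\hofib(p)\to\hofib(q)$ is a weak equivalence of pointed Kan complexes, and has a pointed homotopy inverse. Composing gives a pointed weak equivalence $F\to\hofib(p)$ whose projection $j'\colon F\to E$ satisfies $wj'\simeq k\simeq wj$. So $j'\simeq j$. Lifting this pointed homotopy through the Kan fibration $\hofib(p)\to E$ deforms the weak equivalence into a lift of $j$.
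\end{proof}

\end{document}
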